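\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,url}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ad}{ad}
\newcommand\cpp{\mathbf{T}}
\newcommand\calh{\mathcal{H}}
\newcommand\cala{\mathcal{A}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fz{\mathfrak{z}}
\newcommand\RR{\mathbb{R}}
\newcommand\op{\mathrm{op}}
\newcommand\sE{\mathsf{E}}
\newcommand\sN{\mathsf{N}}
\newcommand\sU{\mathsf{U}}
\newcommand\sD{\mathsf{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Diagonalisability and Jordan Blocks of Convolutions of Projections
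on Combinatorial Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pang built Markov chains from the non-negative convolutions of projections
on a graded connected Hopf algebra. She found their eigenvalues, and showed
that they are diagonalisable if the algebra is commutative or cocommutative.
The present paper replaces this hypothesis by a necessary and sufficient one:
the algebra or its dual must be spanned by commutative graded Hopf subalgebras.
On every other Hopf algebra, a single such operator has Jordan blocks whose
size grows linearly with the degree, which is the fastest possible order of
growth. For the top-to-random operator, we show that diagonalisability is
decided in degree three, and we find the worst-case minimal polynomial in
every degree.
\end{abstract}

\section{Introduction}

\subsection*{Background: spectra of breaking-then-recombining chains}

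Many card-shuffles consist of cutting a deck into piles and then interleaving
the piles. Cutting is the coproduct of the shuffle algebra, and interleaving
is its product, so the same recipe makes sense on other combinatorial Hopf
algebras. \citet{DPR} carried this out for the $a$-handed riffle-shuffle,
which comes from the Hopf-power map $\Psi_a=m^{[a]}\Delta^{[a]}$.
\citet{Pang15} allowed any distribution of pile sizes, by using a
\emph{non-negative convolution of projections} $\cpp$ in place of $\Psi_a$.

Theorem 4.2 of \citep{Pang15}, developed in full in \citep{Pang16}, gives the
eigenvalues of $\cpp$ and their multiplicities on any graded connected Hopf
algebra $\calh$. It also says that $\cpp$ is diagonalisable if $\calh$ is
commutative or cocommutative. This last statement matters for the long term
behaviour of the chain: a Jordan block of size $r+1$ at an eigenvalue
$\beta\neq0$ contributes terms of order $t^r\beta^t$ to expectations at time $t$.

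\subsection*{Earlier work without commutativity}

\citet{AL} found the characteristic polynomial of $\Psi_a$ on an arbitrary
$\calh$ by passing to an associated graded algebra, a step which loses the
Jordan blocks. \citet{LZ} triangularised all the $\Psi_a$ simultaneously, and
noted that $\Psi_2$ has a block of size two in degree three of the
Malvenuto-Reutenauer algebra. \citet{Gri24} gave a composition rule for
convolutions of projections which holds on every $\calh$, and
\citet[Sec.~2.2]{Gri23} studied polynomials annihilating the top-to-random
operator. These results do not say which Hopf algebras satisfy the conclusion
of Pang's theorem, nor how badly it fails on the others.

\subsection*{A new extension: the exact hypothesis, and a dichotomy}

Theorem \ref{thm:main} below answers both questions. All the $\cpp$ are
diagonalisable if and only if $\calh$ or its dual is spanned by commutative
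graded Hopf subalgebras. This class includes algebras that are neither
commutative nor cocommutative, and we describe its members by generators.
Sufficiency follows quickly from Pang's theorem. The work is in the converse,
which holds in a strong form: outside this class, a Hopf-power map, or an
arbitrarily small perturbation of one, has Jordan blocks of size proportional
to the degree. So there is no Hopf algebra on which the blocks are non-trivial
but all bounded, or all of sublinear growth.

This theorem concerns the whole family of operators, and does not give the
Jordan form of each one. For the top-to-random operator, the leading example
in \citep{Pang15}, Theorem \ref{thm:ttr} gives an individual criterion and
the optimal bound on the blocks at each eigenvalue.

The main tool is the theorem of \citet{EK}, which lets us expand $\cpp$ in
terms of the bracket and cobracket of a Lie bialgebra. The terms with one
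bracket and one cobracket can be computed as covariances, and we show that
they dominate the higher terms. They are differential operators, so their
powers never vanish, and this produces the large blocks.

The paper is organised as follows. Section \ref{sec:main} states the main
theorem, proves its easy parts and gives examples. Section \ref{sec:lba}
builds the Lie bialgebra, Section \ref{sec:first} computes the leading terms,
and Section \ref{sec:proof} finishes the proof. Section \ref{sec:ttr}, which
can be read directly after Section \ref{sec:main}, treats top-to-random.

\section{Convolutions of Projections and the Main Theorem\label{sec:main}}

Throughout, $\calh=\bigoplus_n\calh_n$ is a graded connected Hopf algebra over
$\RR$ with each $\calh_n$ finite-dimensional, and $\calh^*$ is its graded dual.
Write $\iota$ for the identity map, $\Proj_d$ for the projection to $\calh_d$,
and $f*g=m(f\otimes g)\Delta$. A \emph{non-negative convolution of projections}
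is a map
\[
\cpp=\sum_{D=(d_1,\dots,d_a)}\alpha_D\Proj_{d_1}*\dots*\Proj_{d_a},
\qquad \alpha_D\geq0,
\]
where $a\geq2$ is fixed and the $d_i$ are non-negative integers. (Pang also
excludes scalar maps, which makes no difference here.) Taking all $\alpha_D=1$
gives $\Psi_a=\iota^{*a}$. A \emph{state space basis} is a homogeneous basis
with non-negative structure constants and no primitive elements of degree
above one. Given such a basis, the $\cpp$-Markov chain in degree $n$ has
transition matrix similar to a positive multiple of $\cpp|_{\calh_n}$.

\begin{thm}[{\citealp[Th.~4.2]{Pang15}; \citealp{Pang16}}]\label{thm:pang}
The eigenvalues of $\cpp$ on $\calh_n$ are among the numbers
$\sum_D\alpha_D\langle p_\lambda,h_D\rangle$, where $\lambda$ is a partition
of $n$ and the pairing is that of power sum and complete symmetric functions.
If $\calh$ is commutative or cocommutative, then $\cpp$ is diagonalisable.
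\end{thm}

\begin{defn}
$\calh$ is \emph{nearly commutative} if it has a central graded Hopf subalgebra
$A$ and a graded subspace $V=\bigoplus_{i>0}V_i$ such that:
\begin{enumerate}
\item the symmetrised products of elements of $V$ span $\calh$;
\item $V_i$ commutes with $V_j$ whenever $i\neq j$;
\item $\Delta(v)-v\otimes1-1\otimes v\in A\otimes A$ for all $v\in V$.
\end{enumerate}
\end{defn}

Let $J_n(\cpp)$ denote the size of the largest Jordan block of $\cpp$ on
$\calh_n$, for $n\geq1$.

\begin{thm}\label{thm:main}
The following are equivalent, where $\cpp$ ranges over the non-negative
convolutions of projections.
\begin{enumerate}
\item[(i)] Every $\cpp$ is diagonalisable on every $\calh_n$.
\item[(ii)] Every $\cpp$ satisfies $J_n(\cpp)/n\to0$ as $n\to\infty$.
\item[(iii)] $\calh$ or $\calh^*$ is spanned by its commutative graded Hopf
subalgebras.
\item[(iv)] $\calh$ or $\calh^*$ is nearly commutative.
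\end{enumerate}
If these conditions fail, then there are a single $\cpp$ and a constant $c>0$
such that
\[
cn\leq J_n(\cpp)\leq n
\]
for infinitely many $n$, and for all $n$ if $\calh_1\neq0$. This $\cpp$ can be
chosen to have the same eigenvalues as some $\Psi_a$, with all $\alpha_D$ as
close to $1$ as desired. The upper bound holds for every $\calh$, $\cpp$ and $n$.
\end{thm}

Note that $\calh_1\neq0$ whenever $\calh\neq\RR$ has a state space basis,
because elements of the lowest positive degree are primitive.

\begin{proof}[Proof of (iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii)
and of the upper bound]
Suppose $\calh$ is nearly commutative. For any choice of one element
$v_i\in V_i$ in each degree, $A$ and the $v_i$ generate a commutative graded
Hopf subalgebra. By polarisation and condition 2, the products
$v_1^{r_1}v_2^{r_2}\cdots$ span all symmetrised products. So (iv) implies (iii).

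The map $\cpp$ preserves each graded Hopf subalgebra, and the commutative ones
are spanned by eigenvectors, by Theorem \ref{thm:pang}. Also, $\cpp$ on
$\calh^*$ is the transpose of $\cpp$ on $\calh$. So (iii) implies (i), which
clearly implies (ii).

Let $I=\bigoplus_{n>0}\calh_n$. The Hopf algebra $\bigoplus_kI^k/I^{k+1}$ is
cocommutative, so its degree $n$ part is killed by $f(\cpp)$ for some
polynomial $f$ with simple roots. Thus $f(\cpp)$ sends $I^k\cap\calh_n$ into
$I^{k+1}$. As $\calh_n\subseteq I$ and $\calh_n\cap I^{n+1}=0$, it follows that
$f(\cpp)^n=0$ on $\calh_n$.
\end{proof}

The rest of the proof is in Sections \ref{sec:lba}--\ref{sec:proof}. Here are
examples on both sides of the dichotomy.

\begin{example}
Let $\mathcal U$ be the enveloping algebra of the Heisenberg Lie algebra, with
$x,y$ in degree one and $z=[x,y]$ central. It is spanned by the commutative
Hopf subalgebras $\RR[v,z]$, for $v\in\mathcal U_1$. So the tensor product of
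$\mathcal U$ with the shuffle algebra on two letters satisfies (iii), although
it is neither commutative nor cocommutative. It does carry Markov chains:
tensoring the canonical basis of $\mathcal U$, whose structure constants are
non-negative by \citep{Lus}, with the basis of words gives a state space basis.
\end{example}

\begin{cor}\label{cor:prim}
Suppose that each of $\calh$ and $\calh^*$ contains two homogeneous primitive
elements, of different degrees, which do not commute. Then the conditions of
Theorem \ref{thm:main} fail.
\end{cor}

\begin{proof}
The map $(m-m^{\op})(\Proj_i\otimes\Proj_j)\Delta$ vanishes on each commutative
graded Hopf subalgebra. If $x,y$ are primitive of degrees $i\neq j$, it sends
$xy$ to $xy-yx$. So (iii) fails.
\end{proof}

\begin{example}
The Hopf algebra of permutations of \citep{MR} is self-dual. Its primitive
elements $F_1$ and $F_{12}-F_{21}$ have commutator
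$2(F_{213}+F_{231}-F_{132}-F_{312})$, so Corollary \ref{cor:prim} applies.

It also applies to the tensor product of the shuffle algebra on two letters
with its dual, the free associative algebra. Here each $\Psi_a$ is
diagonalisable, being a tensor product of diagonalisable maps. So the
perturbation in Theorem \ref{thm:main} cannot be avoided.
\end{example}

\section{Building the Lie Bialgebra\label{sec:lba}}

Set $R=\RR[[h]]$ and $F=\RR((h))$. Extending scalars to $F$ does not change
Jordan blocks. The first step is to rescale a basis so that $\calh$ becomes a
deformation of a polynomial algebra.

\begin{lem}\label{lem:lattice}
There is a graded connected Hopf algebra $\tilde\calh$ over $R$, free of finite
rank in each degree, such that $\tilde\calh\otimes_RF=\calh\otimes F$ and
$\tilde\calh/h\tilde\calh$ is commutative and cocommutative.
\end{lem}

\begin{proof}
Let $I$ and $I'$ be the augmentation ideals of $\calh$ and $\calh^*$. For
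$x\in I$ we have $\Delta(x)\equiv x\otimes1+1\otimes x$ modulo $I\otimes I$. Hence
\[
\Delta(I^k)\subseteq\sum_{i+j=k}I^i\otimes I^j,\qquad
(\Delta-\Delta^{\op})(I^k)\subseteq\sum_{i+j=k+1}I^i\otimes I^j,
\]
and likewise for $I'$. Two flags in a finite-dimensional space have a common
adapted basis. So $\calh$ has a homogeneous basis, containing $1$, such that
each power of $I$ is spanned by basis elements $x$, and each power of $I'$ by
dual basis elements $x^*$. Let $o(x)$ and $o(x^*)$ be the exponents of the
highest powers containing them, and put $w(x)=o(x)-o(x^*)$.

If $z$ appears in $xy$, then $o(z)\geq o(x)+o(y)$. Also $x^*\otimes y^*$ appears
in $\Delta(z^*)$, so $o(z^*)\leq o(x^*)+o(y^*)$. Hence $w(z)\geq w(x)+w(y)$. If
$z$ appears in $xy-yx$, the inequality for $o(z^*)$ is strict, so
$w(z)>w(x)+w(y)$. Dually, $w(x)+w(y)\geq w(z)$ if $x\otimes y$ appears in
$\Delta(z)$, strictly if it appears in $(\Delta-\Delta^{\op})(z)$. So the
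$R$-span of the elements $h^{-w(x)}x$ has the required properties.
\end{proof}

A \emph{Lie bialgebra} $\fa$ has a Lie bracket $\mu(x\otimes y)=[x,y]$ and a Lie
cobracket $\delta:\fa\to\fa\otimes\fa$ with
\begin{equation}\label{eq:cocycle}
\delta[x,y]=(\ad_x\otimes1+1\otimes\ad_x)\delta(y)
-(\ad_y\otimes1+1\otimes\ad_y)\delta(x).
\end{equation}
A \emph{diagram of type $(p,q)$} is a map between tensor powers of $\fa$ built,
by composition and tensor product, from $p$ brackets, $q$ cobrackets and
permutations. We view it as a directed acyclic graph whose vertices are the
brackets and cobrackets. Symmetrising its inputs and its outputs makes it an
operator on the symmetric algebra $S(\fa)=\bigoplus_\ell S^\ell(\fa)$, which
changes the \emph{length} $\ell$ by $q-p$. By antisymmetry:
\begin{equation}\label{eq:vanish}
\parbox{0.85\textwidth}{this operator is zero if both inputs of some bracket
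are inputs of the diagram, or if both outputs of some cobracket are outputs of
the diagram.}
\end{equation}

\begin{thm}[{\citealp[Th.~1.2(i), Sec.~1.4 and Th.~2.1]{EK}; see also \citealp{EE}}]
\label{thm:EK}
For each topologically free Lie bialgebra $\fa$ over $R$ with $\delta\equiv0$
modulo $h$, there is a Hopf algebra structure $Q(\fa)$ on the $h$-adic
completion of $S(\fa)$, with the following properties.
\begin{enumerate}
\item The components of $m$ and $\Delta$ are series of diagrams, whose
coefficients are real numbers independent of $\fa$.
\item The terms without cobrackets give the enveloping algebra of $\fa$,
identified with $S(\fa)$ by symmetrisation. The terms of $\Delta-\Delta^{\op}$
with one cobracket restrict to $\delta$ on $\fa$.
\item With $Q(f)=S(f)$ on morphisms, $Q$ is an equivalence onto the category of
topologically free Hopf algebras over $R$ whose reduction modulo $h$ is an
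enveloping algebra.
\end{enumerate}
\end{thm}

By the theorem of \citet{MM}, $\tilde\calh/h\tilde\calh$ is an enveloping
algebra, so the completion of $\tilde\calh$ is $Q(\fa)$ for some $\fa$. It is
commutative modulo $h$, so \emph{both $\mu$ and $\delta$ are divisible by $h$}.

The grading passes to $\fa$ by functoriality, much as in \citep{Hin}. The
automorphism which multiplies $\tilde\calh_n$ by $2^n$ equals $S(f)$ for an
automorphism $f$ of $\fa$, and its eigenspaces are the $\tilde\calh_n$. So $\fa$
is the completed direct sum of the $\fa_n=\fa\cap\tilde\calh_n$, $n>0$, and $\mu$
and $\delta$ preserve degree. From now on $\fa$ means $\bigoplus_n\fa_n$, so
that $\tilde\calh=S(\fa)$ as graded modules.

Write $\mu_{ij}:\fa_i\otimes\fa_j\to\fa_{i+j}$ and
$\delta_{ij}:\fa_{i+j}\to\fa_i\otimes\fa_j$ for the components of $\mu$ and
$\delta$, and call them \emph{balanced} if $i=j$. A \emph{coloured diagram} has
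a degree prescribed on each edge. For coloured diagrams, \eqref{eq:vanish}
remains true if the vertex in question is balanced.

Call a diagram \emph{normal} if no edge leads from a bracket to a cobracket. It
is well known that every diagram is a combination of normal ones of the same
type. Indeed, repeated use of \eqref{eq:cocycle} moves a cobracket from the
output of an iterated bracket to its arguments, and one inducts on the number
of vertices. The same argument applies to coloured diagrams.

Fix $n\geq1$, and let $\cala^{p,q}$ be the real span of the operators on
$S(\fa)_n$ given by normal coloured diagrams of type $(p,q)$. Then
$\cala^{p,q}\cala^{p',q'}\subseteq\cala^{p+p',q+q'}$. Also $\cala^{p,q}=0$ if
$\max(p,q)\geq n$, since after all the cobrackets and before all the brackets
there are more than $\max(p,q)$ tensor factors.

For real $s,t$, the Lie bialgebra $(\fa,s\mu,t\delta)$ gives a Hopf structure
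$\calh(s,t)$ on $S(\fa)$. In each degree it is polynomial in $s$ and $t$, so we
may also treat these as indeterminates. Any real combination $\cpp$ of
convolutions of projections, and any composite of such maps, acts on
$\calh(s,t)_n$ as
\[
\sum_{p,q}s^pt^q\,\cpp^{p,q},\qquad \cpp^{p,q}\in\cala^{p,q}.
\]
Here $\calh(1,1)=\tilde\calh$, and $\calh(0,0)$ is the usual Hopf algebra $S(\fa)$.

\begin{lem}\label{lem:axes}
$\calh(s,0)$ is cocommutative and $\calh(0,t)$ is commutative.
\end{lem}

\begin{proof}
The first is an enveloping algebra. For the second, let $\fb$ have zero bracket,
and let $i_1,i_2,\pi_1,\pi_2$ be the inclusions and projections of
$\fb\oplus\fb$. The algebra map
$(Q(\pi_1)\otimes Q(\pi_2))\Delta:Q(\fb\oplus\fb)\to Q(\fb)\otimes Q(\fb)$ is
bijective, because it is so modulo $h$. It sends $Q(i_1)x$ to $x\otimes1$ and
$Q(i_2)y$ to $1\otimes y$, so $Q(i_1)x$ and $Q(i_2)y$ commute. Addition
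$\fb\oplus\fb\to\fb$ is a morphism of Lie bialgebras, and applying $Q$ to it
shows that $x$ and $y$ commute.
\end{proof}

Identify the graded dual of $S(\fa)$ with $S(\fa^*)$, by letting $\fa^*$ act as
partial derivatives at the origin. The dual of $\calh(s,t)$ is then given by the
transposed diagrams, in the Lie bialgebra $\fa^*$. Transposition exchanges
brackets with cobrackets, and exchanges the two halves of Lemma \ref{lem:axes}.
This is the meaning of ``by duality'' below.

\section{Terms with One Bracket and One Cobracket\label{sec:first}}

A degree-preserving operator on $S(\fa)$ has a \emph{kernel} in
$\prod_nS(\fa)_n\otimes S(\fa^*)_n$. Convolution is multiplication of kernels in
$\calh(s,t)\otimes\calh(s,t)^*$. We write kernels as series in commuting
variables $x\in\fa$ and $\xi\in\fa^*$. Let $\theta=\sum x\xi$, summed over dual
homogeneous bases. By Taylor's formula, if $f(x,\xi)$ has length $k$ in $\xi$, then
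\begin{equation}\label{eq:taylor}
\text{the kernel } f\exp(c\theta) \text{ acts on } S^\ell(\fa) \text{ as }
c^{\ell-k}f(x,\partial).
\end{equation}
Here derivatives act before multiplications. We abbreviate the differential
operator $f(x,\partial)$ to $f$.

Given degrees $d_1,\dots,d_K$, we adopt the convention that each pair
$x_g,\xi_g$ is summed over dual bases of $\fa_{d_g}$ and $\fa_{d_g}^*$. With
$(d_1,d_2,d_3)=(i,j,k)$, define
\begin{align*}
\sU_{ij}&=[x_1,x_2]\,\xi_1\xi_2, & \sN_{ij}&=[x_1,x_2]\,[\xi_1,\xi_2],\\
\sD_{ij}&=x_1x_2\,[\xi_1,\xi_2], & \sE_{ijk}&=x_1[x_2,x_3]\,[\xi_1,\xi_2]\xi_3,
\end{align*}
and put $\sN=\sum_{i,j}\sN_{ij}$ and $\sE=\sum_{i,j,k}\sE_{ijk}$.

Let $e$ be the convolution logarithm of $\iota$, as in \citep{Pat}. Its degree
$i$ part $e_i$ is a combination of the maps $\Proj_{d_1}*\dots*\Proj_{d_k}$ with
$(d_1,\dots,d_k)$ a composition of $i$. On $\calh(0,0)$, it is the projection to
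$\fa_i$.

For $g=1,\dots,K$, let $\sum y_g\otimes\eta_g$ be a copy of the kernel of
$e_{d_g}$. For orderings $\sigma,\tau$ of the labels $1,\dots,K$, set
$\langle\sigma|\tau\rangle=\sum y_\sigma\otimes\eta_\tau$. Here $y_\sigma$ is the
product of the $y_g$ in $\calh(s,t)$ in the order $\sigma$, and $\eta_\tau$ is the
analogous product in the dual. (These are variants of the twisted operators of
\citealp{Gri24}.) For a pair $P=(f,g)$ with $f<g$, let $\epsilon_P(\sigma)$ be $1$
if $f$ precedes $g$ in $\sigma$, and $-1$ otherwise. Let $x_P$ be $[x_f,x_g]$
times the other $K-2$ of the $x$'s, and define $\xi_P$ likewise.

\begin{lem}\label{lem:cov}
Let $W=\sum w_{\sigma\tau}\langle\sigma|\tau\rangle$, where the real numbers
$w_{\sigma\tau}$ satisfy
$\sum w_{\sigma\tau}=\sum w_{\sigma\tau}\epsilon_P(\sigma)
=\sum w_{\sigma\tau}\epsilon_P(\tau)=0$ for all $P$. Then, modulo $(s^2,t^2)$,
\[
W\equiv\frac{st}4\sum_{P,P'}
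\Big(\sum_{\sigma,\tau}w_{\sigma\tau}\,\epsilon_P(\sigma)\epsilon_{P'}(\tau)\Big)
x_P\,\xi_{P'}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:axes}, commutators in $\calh(s,t)$ are divisible by $s$. For
$P=(f,g)$, let $sY_P$ be $y_fy_g-y_gy_f$ times the other $y$'s. Modulo $s^2$ the
order of these factors is immaterial. Exchanging adjacent labels one pair at a
time shows that
\[
y_\sigma\equiv\bar y+\frac s2\sum_P\epsilon_P(\sigma)Y_P \pmod{s^2},
\]
with $\bar y$ independent of $\sigma$. Similarly
$\eta_\tau\equiv\bar\eta+\frac t2\sum_P\epsilon_P(\tau)Y'_P$ modulo $t^2$. On
multiplying out, the hypotheses remove everything except the terms
$st\,Y_P\otimes Y'_{P'}$. In these we may evaluate $\sum Y_P\otimes Y'_{P'}$ at
$s=t=0$, where it equals $x_P\xi_{P'}$ by part 2 of Theorem \ref{thm:EK}.
\end{proof}

\begin{prop}\label{prop:first}
Write $[\,,]_*$ for the convolution commutator. Modulo $(s^2,t^2)$,
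\begin{align}
[[e_i,e_j]_*,e_k]_* *\iota&\equiv st\,(\sE_{ijk}+\sE_{kji}-\sE_{jik}-\sE_{kij}),
\label{eq:W1}\\
[e_i,e_j]_* *[e_k,e_l]_* *\iota&\equiv st\,(\sU_{ij}\sD_{kl}+\sU_{kl}\sD_{ij}),
\label{eq:W2}\\
\Psi_a&\equiv a^\ell\Big(1+st\Big(\frac{a-1}8\sN-\frac{a-a^{-1}}{12}\sE\Big)\Big)
\quad\text{on }S^\ell(\fa).\label{eq:psi}
\end{align}
The products in \eqref{eq:W2} are products of polynomials in $x$ and $\xi$.
\end{prop}

\begin{proof}
The double commutator is $\sum w_\sigma\langle\sigma|\sigma\rangle$, with weight $1$
on $123$ and $321$, and weight $-1$ on $213$ and $312$. Lemma \ref{lem:cov}
applies. The only non-zero inner sums are $4$ for $\{P,P'\}=\{(1,2),(2,3)\}$, and
$4$ for $\{P,P'\}=\{(1,2),(1,3)\}$. The former give $\sE_{ijk}+\sE_{kji}$, and the
latter give $-\sE_{jik}-\sE_{kij}$. For the product of two commutators, the weight
is $\epsilon_{(1,2)}\epsilon_{(3,4)}$ on the four orderings where $1,2$ precede
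$3,4$. The only non-zero inner sums are $4$ for $\{P,P'\}=\{(1,2),(3,4)\}$. In both
cases the kernel is a multiple of $st$ modulo $(s^2,t^2)$, so convolving with
$\iota$ multiplies it by $\exp(\theta)$. Now \eqref{eq:taylor} gives \eqref{eq:W1}
and \eqref{eq:W2}.

On $S^\ell(\fa)$ we have $\Psi_a^{0,0}=a^\ell$. The expansion of $\Psi_a$ uses only
uncoloured diagrams, so $\Psi_a^{1,0}=\Psi_a^{0,1}=0$ by \eqref{eq:vanish}. We find
$\Psi_a^{1,1}$ by comparing $\Psi_a\circ\Psi_a$ with $\Psi_{a^2}$.

By the bialgebra axiom, $\Psi_a\circ\Psi_a$ breaks its argument into $a^2$ pieces
indexed by $(i,j)\in\{0,\dots,a-1\}^2$. The breaking is in lexicographic order of
$(j,i)$, and the recombining is in lexicographic order of $(i,j)$. Insert
$\iota=\sum_ke^{*k}/k!$ on each piece. This gives
\[
\Psi_a\circ\Psi_a-\Psi_{a^2}=\sum_K\frac{a^{2K}}{K!}\sum_{d_1,\dots,d_K}
\mathbb E\big(\langle\sigma|\tau\rangle-\langle\sigma|\sigma\rangle\big),
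\]
for the following random orderings. Each of the $K$ labels independently receives
a uniform pair $(i,j)$ and a uniform $u\in[0,1]$. Then $\sigma$ sorts the labels by
$X=(ai+j+u)/a^2$, and $\tau$ sorts them by $Y=(aj+i+u)/a^2$. Both $X$ and $Y$ are
uniform on $[0,1]$, so Lemma \ref{lem:cov} applies. Its inner sums are
$\mathbb E(\epsilon_P(\sigma)\epsilon_{P'}(\tau)-\epsilon_P(\sigma)\epsilon_{P'}(\sigma))$,
and there are three cases.
\begin{itemize}
\item If $P$ and $P'$ are disjoint, the sum is $0$ by independence.
\item If $P=P'$, the two orderings disagree on $P$ with probability
$\frac12(1-1/a)^2$. So the sum is $\gamma_1=-(a-1)^2/a^2$.
\item If $P=(2,3)$ and $P'=(1,2)$, condition on the values $X,Y$ of label $2$. The
sum is
\[
\gamma_2=\mathbb E\big((1-2X)(2Y-1)-(1-2X)(2X-1)\big)=2\,\mathbb E(X-Y)^2
=\frac{(a-1)^2(a^2-1)}{3a^4}.
\]
\end{itemize}
There are $\binom K2$ choices with $P=P'$, and $K(K-1)(K-2)$ choices where $P$ and
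$P'$ share exactly one label. After summing over degrees, choices of the same kind
contribute equally, because the labels are exchangeable and $\epsilon_Px_P$ does
not depend on the orientation of $P$. So $(\Psi_a\circ\Psi_a-\Psi_{a^2})^{1,1}$ has
kernel $(\frac18a^4\gamma_1\sN+\frac14a^6\gamma_2\sE)\exp(a^2\theta)$.

Let $G(a)$ be the restriction of $a^{-\ell}\Psi_a^{1,1}$ to $S^\ell(\fa)_n$. By
\eqref{eq:taylor},
\[
2G(a)-G(a^2)=-\frac{(a-1)^2}8\sN+\frac{(a-1)^2(a^2-1)}{12a^2}\sE.
\]
The expression $\frac{a-1}8\sN-\frac{a-a^{-1}}{12}\sE$ satisfies this equation too.
Since $\Psi_a=\sum_{k\leq n}a^ke^{*k}/k!$ in degree $n$, the function $G$ is a
Laurent polynomial. The only Laurent polynomial $g$ with $g(a^2)=2g(a)$ is zero,
so \eqref{eq:psi} follows.
\end{proof}

\section{Proof of the Dichotomy\label{sec:proof}}

For a tensor or series over $R$, let $\nu$ denote the exponent of the largest power
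of $h$ dividing it, with $\nu(0)=\infty$. Define
\[
\nu_\mu=\min_{i\neq j}\nu(\mu_{ij}),\qquad
\nu_\delta=\min_{i\neq j}\nu(\delta_{ij}),\qquad
\omega=\min\Big(\nu_\mu+\nu_\delta,\ \min_{i,j,k}\nu(\sE_{ijk})\Big).
\]
Duality exchanges $\nu_\mu$ with $\nu_\delta$, and $\sE_{ijk}$ with $\sE_{kji}$, so it
preserves $\omega$. The two sides of the dichotomy will be $\omega=\infty$ and
$\omega<\infty$. A congruence modulo $h^\infty$ means an equality.

The polynomial $\sE_{ijk}$ is the symmetrisation, in inputs and in outputs, of the
tensor
\[
E_{ijk}=(1\otimes\mu_{jk})(\delta_{ij}\otimes1):
\fa_{i+j}\otimes\fa_k\to\fa_i\otimes\fa_{j+k}.
\]
Write $E_{ijk}^{\op}$ for this map followed by the exchange of its outputs. The next
lemma shows that symmetrising loses little, and that higher diagrams are negligible.

\begin{lem}\label{lem:key}
\begin{enumerate}
\item[(a)] $\nu(E_{ijk})\geq\omega$ unless $(i,j,k)$ is $(2j,j,j)$ or $(j,j,2j)$.
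Also $\nu(\sN)\geq\omega$.
\item[(b)] $E_{2j,j,j}\equiv-E_{2j,j,j}^{\op}\equiv\frac12\delta_{2j,2j}\,\mu_{3j,j}$
modulo $h^\omega$.
\item[(c)] If $\omega<\infty$ and $p\geq2$, every element of $\cala^{p,p}$ has
$\nu>\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $i\neq j$ and $j\neq k$, then $\nu(E_{ijk})\geq\nu_\mu+\nu_\delta$. If
$i\neq j+k$ and $k\neq i+j$, the two inputs have different degrees, as do the two
outputs, so $\nu(E_{ijk})=\nu(\sE_{ijk})$. Only the two stated triples escape both
cases. Finally, $\sN_{ij}$ is a partial trace of $E_{iji}$, and $(i,j,i)$ is not
exceptional.

(b) Put $E=E_{2j,j,j}$. Then $\nu(E+E^{\op})=\nu(\sE_{2j,j,j})\geq\omega$. Take
$x\in\fa_{3j}$ and $y\in\fa_j$ in \eqref{eq:cocycle}, and project to
$\fa_{2j}\otimes\fa_{2j}$. The terms with $\ad_x$ disappear, leaving
$\delta_{2j,2j}\,\mu_{3j,j}=E-E^{\op}$.

(c) A coloured diagram is a contraction of tensors over free modules of finite
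rank. So, however its vertices are divided into groups, its valuation is at least
the sum of the valuations of the groups. This holds for any contraction, acyclic or
not. Each vertex has valuation at least $1$.

Two brackets joined by an edge have valuation at least $\nu_\mu+1$. This is clear if
one is unbalanced. Otherwise they form $[[x,y],z]$ with degrees $j,j,2j$, and the
Jacobi identity rewrites this using $\mu_{j,2j}$. Dually, two cobrackets joined by an
edge have valuation at least $\nu_\delta+1$.

Let $\Gamma$ be a normal coloured diagram of type $(p,p)$. If it has an unbalanced
bracket or two joined brackets, then its brackets contribute at least $\nu_\mu+1$, as
$p\geq2$. If the same also happens for its cobrackets, then
$\nu(\Gamma)>\nu_\mu+\nu_\delta\geq\omega$. So, by duality, assume that all brackets
are balanced and no two are joined. By normality, the output of each bracket is then
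an output of $\Gamma$.

Pick a bracket $\mu_{jj}$. If both its inputs are inputs of $\Gamma$, then $\Gamma$
acts as zero, by \eqref{eq:vanish}. Otherwise one input comes from a cobracket, and
these two vertices form $\pm E_{ijj}$ for some $i$. There are other vertices, so we
may replace this group by anything congruent to it modulo $h^\omega$, and the error
has $\nu>\omega$. If $i\neq2j$, part (a) replaces it by zero. If $i=2j$, follow the
output of degree $2j$ of the cobracket, and use (b).
\begin{itemize}
\item Suppose it is an output of $\Gamma$. Then both outputs of $E=E_{2j,j,j}$ are
symmetrised, so $E$ may be replaced by $\frac12(E+E^{\op})\equiv0$.
\item Suppose it enters a bracket. Replace $E$ by $-E^{\op}$. The result has two
joined brackets and the unbalanced cobracket $\delta_{2j,j}$.
\item Suppose it enters a cobracket. Replace $E$ by
$\frac12\delta_{2j,2j}\,\mu_{3j,j}$. The result has two joined cobrackets and an
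unbalanced bracket.
\end{itemize}
In the last two cases the valuation is at least $\nu_\mu+\nu_\delta+1>\omega$.
\end{proof}

\begin{prop}\label{prop:infinite}
If $\omega=\infty$, then $\calh$ or $\calh^*$ is nearly commutative.
\end{prop}

\begin{proof}
One of $\nu_\mu,\nu_\delta$ is infinite. By duality, assume that $[\fa_i,\fa_j]=0$ for
$i\neq j$. Then $E_{j,j,2j}=0$ by its definition, and all other $E_{ijk}$ vanish by
Lemma \ref{lem:key}(a,b). Extend scalars to $F$, and let $\fz$ be the centre of the Lie
algebra $\fa$. The vanishing of all $E_{ijk}$ says that
$\delta(\fa)\subseteq\fa\otimes\fz$, so $\delta(\fa)\subseteq\fz\otimes\fz$ by
antisymmetry.

Choose one $v_i\in\fa_i$ for each $i$, and let $\fb=\fz+\sum_iFv_i$. Then
$[\fb,\fb]=0$ and $\delta(\fb)\subseteq\fb\otimes\fb$. So $S(\fb)$ is a Hopf subalgebra
of $\calh\otimes F$ on which only diagrams without brackets act. It is commutative by
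Lemma \ref{lem:axes}. By polarisation, these subalgebras span $S(\fa)$. It follows that
$\fa_i$ commutes with $\fa_j$ in $\calh\otimes F$ for $i\neq j$, and that $S(\fz)$ is a
central Hopf subalgebra.

A diagram with one input and at least one vertex starts with a cobracket. Hence
$\Delta(v)-v\otimes1-1\otimes v\in S(\fz)\otimes S(\fz)$ for $v\in\fa$. Also, the
symmetrised products of elements of $\fa$ span, because over $R$ they reduce modulo $h$
to the ordinary monomials.

It remains to descend from $F$ to $\RR$. On each $S(\fb)$, the map $e$ is given by
uncoloured diagrams without brackets. Those with a cobracket act as zero, by
\eqref{eq:vanish} applied to a last cobracket. So $e$ is the projection to $\fa$, and
$V=e(\calh)$ satisfies $V\otimes F=\fa$. Let $Z$ be the centre of $\calh$, and let
$A=\{x:\Delta^{[3]}(x)\in\calh\otimes Z\otimes\calh\}$, where
$\Delta^{[3]}=(\iota\otimes\Delta)\Delta$. This is the largest subcoalgebra inside $Z$,
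and it is a graded subalgebra. Its definition commutes with extension of scalars, so
$A\otimes F\supseteq S(\fz)$. Thus $A$ and $V$ have the required properties.
\end{proof}

For the other side, we need to know that powers of a differential operator survive in
low degree. Our differential operators are sums $\sum_\beta f_\beta\partial^\beta$ of
bounded order, possibly infinite, with polynomial coefficients $f_\beta$.

\begin{lem}\label{lem:diff}
Let $\fp$ be a positively graded real vector space, finite-dimensional in each degree.
Let $X\neq0$ be a degree-preserving differential operator on $S(\fp)$ of order at most
$3$. Then there is a constant $C$ such that, for each $r\geq1$, $X^r$ is non-zero on
$S(\fp)_n$ for some $n\leq Cr$. If $\fp_1\neq0$, one can also arrange that $X^r$ is
non-zero on $S(\fp)_n$ for all $n\geq Cr$.
\end{lem}

\begin{proof}
Choose a non-zero term $f_\beta\partial^\beta$ of top order. Let $\Lambda$ be the set of
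variables that it differentiates, and let $M$ bound their degrees. The principal symbol
of $X^r$ is the $r$th power of that of $X$. It stays non-zero when the $\xi$'s outside
$\Lambda$ are set to zero, as polynomial rings are domains. So $X^r$ has a non-zero term
$g\,\partial^\gamma$ which differentiates only variables in $\Lambda$. Take such a term
of least order. Then $X^r(x^\gamma)=\gamma!\,g\neq0$, and $x^\gamma$ has degree at most
$3Mr$.

Now let $z$ be a variable of degree one. Setting $z=1$ identifies $S(\fp)_n$ with the
polynomials of degree at most $n$ in the other variables. Under this identification $X$
is the restriction of a differential operator $X_{(n)}$ of order at most $3$. To obtain
it, set $z=1$ in the coefficients and replace $\partial_z^k$, acting first, by
$(n-\Theta)(n-1-\Theta)\cdots(n-k+1-\Theta)$, where
$\Theta=\sum_{x\neq z}\deg(x)\,x\partial_x$. The coefficients of $X_{(n)}$ are polynomial
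in $n$ and not all identically zero. So a single $\beta$ gives a non-zero top order term
for all $n\geq n_1$, say. The argument above then gives a monomial of degree at most
$3M'r$ which $X_{(n)}^r$ does not kill, with $M'$ independent of $n$. Take
$C=\max(3M,3M',n_1)$.
\end{proof}

\begin{prop}\label{prop:finite}
If $\omega<\infty$, there is a $\cpp$ as in the second half of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Let $\fp=\fa/h\fa$. We first find a $\cpp$ with
\begin{equation}\label{eq:goal}
\cpp^{0,0}=a^\ell,\qquad\cpp^{1,0}=\cpp^{0,1}=0,\qquad
h^{-\omega}\cpp^{1,1}\equiv c_\ell X\pmod h\qquad\text{on }S^\ell(\fa),
\end{equation}
where the $c_\ell$ are non-zero real numbers, and $X$ is as in Lemma \ref{lem:diff} and
preserves length.

Both $\sN$ and $\sE$ have valuation at least $\omega$. If either has valuation exactly
$\omega$, then so does $\sN-\sE$, since they have different lengths in $\xi$. In this
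case $\cpp=\Psi_2$ satisfies \eqref{eq:goal}, by \eqref{eq:psi}.

Otherwise $\nu(\Psi_a^{1,1})>\omega$ for all $a$. In $\sE_{ijk}$ the $x$'s have degrees
$\{i,j+k\}$ and the $\xi$'s have degrees $\{i+j,k\}$. So $\sE_{jjj}$ shares no monomial
with the other summands of $\sE$, and hence $\nu(\sE_{jjj})>\omega$. This leaves two
possibilities.
\begin{itemize}
\item $\omega$ is the valuation of $\sE_{ijk}$ or of $\sE_{kji}$, for some $i\neq j$.
Distinct rearrangements of $(i,j,k)$ give polynomials with no common monomial. So the
coefficient of $st$ in \eqref{eq:W1} has valuation $\omega$. Let $W=[[e_i,e_j]_*,e_k]_*$.
\item $\omega=\nu_\mu+\nu_\delta$. For $i\neq j$ we have $\nu(\sU_{ij})=\nu(\mu_{ij})$ and
$\nu(\sD_{ij})=\nu(\delta_{ij})$. Choose $i\neq j$ with $\nu(\sU_{ij})=\nu_\mu$, and
$k\neq l$ with $\nu(\sD_{kl})=\nu_\delta$, taking $(k,l)=(i,j)$ if possible. The second
summand in \eqref{eq:W2} then either equals the first or has larger valuation. So their
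sum has valuation $\omega$. Let $W=[e_i,e_j]_* *[e_k,e_l]_*$.
\end{itemize}
In both cases $W$ is supported in one degree, say $a-1$. Padding with copies of $\Proj_0$
writes it as a finite combination of convolutions of $a-1$ projections. So the
coefficients $\alpha_D$ of
\[
\cpp=\Psi_a+\varepsilon\,W*\iota
\]
tend to $1$ uniformly as $\varepsilon\to0$. For small $\varepsilon\neq0$ they are
positive, and \eqref{eq:goal} holds with $c_\ell=\varepsilon$.

Fix $n$, and work in the bigraded algebra $\bigoplus s^pt^q\cala^{p,q}$. We remove the
terms of $\cpp$ which change length. If $B\in\cala^{p,q}$ with $p\neq q$, define
$B'=B/(a^{\ell+q-p}-a^\ell)$ on $S^\ell(\fa)$. Then $B'\in\cala^{p,q}$ and
$\cpp^{0,0}B'-B'\cpp^{0,0}=B$. So conjugating by $1+s^pt^qB'$ removes a term $s^pt^qB$,
and otherwise alters only terms of total order greater than $p+q$. Do this for
$p+q=2,3,\dots,2n$ in turn, and then set $s=t=1$. This shows that $\cpp$ is conjugate on
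$\tilde\calh_n$ to
\[
\cpp^{0,0}+N,\qquad N\in\cpp^{1,1}+\sum_{p\geq2}\cala^{p,p}.
\]
The map $N$ is nilpotent. It preserves length, so it commutes with the diagonalisable map
$\cpp^{0,0}$. Hence $\cpp$ has the eigenvalues of $\cpp^{0,0}$, as does $\Psi_a$ by the
same argument, and $J_n(\cpp)>r$ exactly when $N^r\neq0$.

By Lemma \ref{lem:key}(c), $h^{-r\omega}N^r\equiv c_\ell^rX^r$ modulo $h$ on
$S^\ell(\fa)_n$. So Lemma \ref{lem:diff} gives, for each $r$, some $n\leq Cr$ with
$J_n(\cpp)>r\geq n/C$. These $n$ are unbounded, since $J_n(\cpp)\leq n$. If
$\calh_1\neq0$, then $\fp_1\neq0$, and the lemma gives $J_n(\cpp)>\lfloor n/C\rfloor$ for
all $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
If (ii) holds, then $\omega=\infty$ by Proposition \ref{prop:finite}, so (iv) holds by
Proposition \ref{prop:infinite}. If the four conditions fail, then $\omega<\infty$ by
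Proposition \ref{prop:infinite}, and Proposition \ref{prop:finite} supplies $\cpp$.
\end{proof}

\section{The Top-to-Random Operator\label{sec:ttr}}

To finish, consider $\rho=\Proj_1*\iota$, whose chains remove a piece of size one and
reattach it. By Theorem \ref{thm:pang}, its eigenvalues on $\calh_n$ lie in
$\{0,1,\dots,n-2,n\}$. In this section brackets denote commutators in $\calh$, and
$Z_1=\{z\in\calh_1:[z,\calh_1]=0\}$.

\begin{thm}\label{thm:ttr}
\begin{enumerate}
\item[(a)] The following are equivalent: $\rho$ is diagonalisable on every $\calh_n$;
$\rho$ is diagonalisable on $\calh_3$; and
$(\Delta-\Delta^{\op})(\calh_2)\subseteq Z_1\otimes Z_1$.
\item[(b)] For $n\geq2$, the minimal polynomial of $\rho$ on $\calh_n$ divides
\[
(x-n)\prod_{j=0}^{n-2}(x-j)^{\lfloor(n-j)/2\rfloor+1}.
\]
For each $n$, equality holds for some $\calh$ with a state space basis.
\end{enumerate}
\end{thm}

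\begin{proof}
Choose a basis $\{c_i\}$ of $\calh_1$. Let $U_i$ be left multiplication by $c_i$, and let
$D_i=(c_i^*\otimes\iota)\Delta$. Then $\rho=\sum_iU_iD_i$. Each $D_i$ is a derivation
which kills the primitives of degree above one, and $[D_i,U_j]$ is $1$ if $i=j$ and $0$
otherwise. If the $U_i$ commute with each other, or if the $D_i$ do, then induction on
$k$ gives
\begin{equation}\label{eq:falling}
\rho(\rho-1)\cdots(\rho-k+1)=\sum_{i_1,\dots,i_k}U_{i_1}\cdots U_{i_k}D_{i_1}\cdots D_{i_k}.
\end{equation}
(Multiply by $\rho$ on the left in the first case, and on the right in the second.) The
right side kills $\calh_n$ once $k>n$, so $\rho$ is then diagonalisable. This calculation
is familiar from dual graded graphs \citep{Fom}; see also \citep[Sec.~2.2]{Gri23} for the
case where the $U_i$ commute.

(a) Suppose the third condition holds, and choose $\{c_i\}$ to contain a basis of $Z_1$.
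If $c_i\in Z_1$, then $U_i$ commutes with every $U_j$. If $c_i\notin Z_1$, then $c_i^*$
vanishes on $Z_1$, so it commutes with $\calh_1^*$, and $D_i$ commutes with every $D_j$.
Split $\rho=\rho'+\rho''$ according to these two kinds of index. Then $\rho'$ and $\rho''$
commute, and \eqref{eq:falling} applies to each. So $\rho$ is diagonalisable.

Conversely, suppose $\rho$ is diagonalisable on $\calh_3$, and take $w\in\calh_2$.
Subtracting products of elements of $\calh_1$ does not change $(\Delta-\Delta^{\op})(w)$.
So we may assume that the $\calh_1\otimes\calh_1$ component of $\Delta(w)$ is
antisymmetric, say $\kappa=\sum(b\otimes c-c\otimes b)$. For $y\in\calh_1$,
\[
(\rho-1)(yw)=\sum(byc-cyb)=f+g,
\]
where $f=\sum(b[y,c]+c[b,y]+y[b,c])$ and $g=\sum[[b,c],y]$. Commutators of primitives are
primitive, so $\rho f=f$ and $\rho g=0$. Thus $(\rho-1)(yw+g)=f$ and $(\rho-1)f=0$, which
forces $f=0$. The $\calh_1\otimes\calh_2$ component of $\Delta(f)$ now gives
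\[
\sum\big(b\otimes[y,c]+c\otimes[b,y]+y\otimes[b,c]\big)=0.
\]
Put $y=c_i$, apply $c_i^*\otimes\iota$, and sum over $i$. The result is
$(2+\dim\calh_1)\sum[b,c]=0$. So the last summand drops out, leaving
$(\iota\otimes\ad_y)\kappa=0$ for all $y$. Hence $\kappa\in\calh_1\otimes Z_1$, and
$\kappa\in Z_1\otimes Z_1$ by antisymmetry.

(b) Let $\mathcal P$ be the span of the homogeneous primitives of degree above one. The
spaces $\mathcal P^r\calh$ decrease with $r$, and $\mathcal P^r\calh$ is zero in degrees
below $2r$. They are stable under the $D_i$. They are also stable under the $U_i$, because
$[\calh_1,\mathcal P]\subseteq\mathcal P$. As $[c_i,c_j]\in\mathcal P$, the $U_i$ commute
on $\mathcal P^r\calh/\mathcal P^{r+1}\calh$. By \eqref{eq:falling}, the degree $n$ part of
this quotient is killed by $\prod_{j=0}^{n-2r}(\rho-j)$. Multiplying over
$0\leq r\leq n/2$ gives a polynomial annihilating $\calh_n$, in which $\rho-j$ has exponent
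$\lfloor(n-j)/2\rfloor+1$. The factor with $j=n-1$ is invertible, so it may be dropped.

For equality, let $\mathcal G$ be the free associative algebra on symbols $g_u$, one for
each non-empty word $u$ in the letters $1,2$. Give $g_u$ the length of $u$ as its degree,
and set $\Delta(g_u)=\sum_{u=u'u''}g_{u'}\otimes g_{u''}$, with $g_\emptyset=1$. The
monomials form a state space basis of $\calh=\mathcal G^{\otimes n}$.

The element $w_2=g_{12}-g_{21}$ has $\rho w_2=[g_1,g_2]$. Next,
$\rho(\rho-1)g_{ijk}=g_jg_ig_k$, so some $w_3\in\mathcal G_3$ has
$\rho w_3=[g_1,[g_1,g_2]]$. Both images are non-zero and are killed by $\rho$. Also
$\rho(g_1^j)=jg_1^j$. Given $j\leq n-2$, put $r=\lfloor(n-j)/2\rfloor$, and choose
$k\in\{2,3\}$ so that
\[
v=g_1^j\otimes w_2^{\otimes(r-1)}\otimes w_k\otimes1\otimes\dots\otimes1
\]
has degree $n$. On a tensor product, $\rho$ is the sum of its actions on the factors. So
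\[
(\rho-j)^rv=r!\,g_1^j\otimes(\rho w_2)^{\otimes(r-1)}\otimes\rho w_k
\otimes1\otimes\dots\otimes1\neq0,
\]
while $(\rho-j)^{r+1}v=0$. Finally, $g_1^n\otimes1\otimes\dots\otimes1$ has eigenvalue $n$.
\end{proof}

\end{document}
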